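\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Sec}{\mathcal{S}}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{How large are the secant varieties of the Veronese variety?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

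\begin{abstract}
The probability that a Gaussian complex symmetric tensor is very close to rank $r$ is governed by the degree of the $r$-th secant variety of the Veronese variety. We find the exponential growth rate of this degree. For tensors of fixed order $d\geq 3$ on $\C^n$ it equals $d^{(1+o(1))rn}$, uniformly for all $r$ up to $1-n^{-c}$ times the generic rank. B\'ezout's bound is therefore sharp on the exponential scale. The proof deforms the volume form of the secant variety into an exchangeable probability measure on decompositions, and studies the Terracini matrix under this measure by methods of Random Matrix Theory.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{How likely is a random symmetric tensor to be close to rank $r$?}
Cazzaniga, Lerario and Rosana \cite{CLR} used Weyl's tube formula to compute the probability that a real Gaussian symmetric tensor lies near the tensors of rank one. Breiding and Eggleston \cite{BE} treated partially symmetric tensors. The authors of \cite{CLR} propose passing to higher ranks, where the Veronese variety is replaced by its secant varieties. We study this problem over the complex numbers, and we allow the rank to grow almost up to the generic rank.

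Fix $d\geq3$. Let $V=\C^n$ and let $W\subset V^{\otimes d}$ be the space of symmetric tensors, with the Frobenius (or Bombieri--Weyl) norm. Its dimension is $N=\binom{n+d-1}{d}$. The cone
\[
\Sec_r:=\overline{\{x_1^{\otimes d}+\dots+x_r^{\otimes d}\mid x_1,\dots,x_r\in V\}}\subset W
\]
consists of the tensors of symmetric border rank at most $r$. Its projectivization $\sigma_r$ is the $r$-th secant variety of the Veronese variety. By the Alexander--Hirschowitz theorem \cite{AH}, for $n\geq6$ the cone $\Sec_r$ has dimension $\min(rn,N)$. The generic rank is thus $\lceil N/n\rceil\sim n^{d-1}/d!$.

A standard Gaussian tensor lies within relative distance $\delta$ of $\Sec_r$ with a probability that decays like a power of $\delta$. The exponent is given by the dimension. The coefficient is given by the volume of $\sigma_r$, that is, by its degree. So the question to be answered is the following:
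\[
\textit{``What is the degree of the higher secant varieties of the Veronese variety?''}
\]

\subsection{The degree of the secant varieties}
This is a classical question; see \cite{guide} for a survey of secant varieties. Exact answers are classical for quadrics \cite{HT} and for binary forms. For $r=2$ the answer comes from the double point formula, see \cite{CS}. For ternary forms a number of degrees were computed in \cite{ES}, and Lehn's formula \cite{Lehn,MOP,Voisin} applies when $d$ is large compared with $r$. Sturmfels and Sullivant \cite{SS} obtain lower bounds from triangulations. Ciliberto and Russo \cite{CR} prove the general bound $\deg\sigma_r\geq\binom{\mathrm{codim}\,\sigma_r+r}{r}$, whose right-hand side is $e^{O(r\log n)}$ in our setting. In the other direction, B\'ezout's theorem gives the bound $d^{r(n-1)}/r!$, which is exponential in $rn$.

B\'ezout's bound ignores the base locus $\{\sum x_i^{\otimes d}=0\}$. This locus has dimension at least $\lfloor r/2\rfloor n$, and it records all linear relations among $r$ powers of linear forms. Our main result is that its contribution does not change the growth rate.

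\begin{thm}[The degree of the secant varieties]\label{thm:A}
For every $d\geq3$ there is $c>0$ such that, as $n\to\infty$, uniformly for $1\leq r\leq(1-n^{-c})N/n$,
\[
e^{-o(rn)}\,\frac{d^{r(n-1)}}{r!}\ \leq\ \deg\sigma_r\ \leq\ \frac{d^{r(n-1)}}{r!}.
\]
In particular, $\log\deg\sigma_r=(1+o(1))\,rn\log d$.
\end{thm}

\begin{example}[Cubics]
Let $0<\alpha<1$ and $r=\lfloor\alpha n^2/6\rfloor$. A general affine space of cubics of codimension $rn$ contains $3^{(\alpha/6+o(1))n^3}$ sums of $r$ cubes. This is also the number of cubics of rank $r$ that are compatible with $rn$ general linear measurements.
\end{example}

\subsection{The volume of the tubular neighbourhood}
Theorem \ref{thm:A} gives the size of the leading term of the tube formula for $\Sec_r$.

\begin{thm}[The probability of being close to rank $r$]\label{thm:B}
Let $T$ be a standard complex Gaussian tensor in $W$, let $n\geq 7$, and let $r$ be as in Theorem \ref{thm:A}. There is a number $\kappa_r$ such that
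\[
\Prob\big\{\dist(T,\Sec_r)\leq\delta|T|\big\}\leq\kappa_r\,\delta^{2(N-rn)}\qquad\text{for all }0<\delta<1,
\]
and the ratio of the two sides tends to $1$ as $\delta\to0$. As $n\to\infty$, uniformly in $r$,
\[
\kappa_r=\binom{N-1}{rn-1}\,d^{(1+o(1))rn}.
\]
In particular, if $rn/N\to\alpha\in(0,1)$, then $\frac1N\log\kappa_r\to\alpha\log d-\alpha\log\alpha-(1-\alpha)\log(1-\alpha)$.
\end{thm}

\begin{remark}[What is left open]
We do not treat the last $n^{-c}$ fraction of the ranks. In particular we do not count the minimal Waring decompositions of a general form. The sharpness in Theorem \ref{thm:B} refers to the limit $\delta\to0$ at fixed $n$. Finally, the proof uses the complex structure, and it does not give the volume of the real secant varieties.
\end{remark}

\subsection{A regularized volume}
The volume of $\sigma_r$ is an integral over decompositions $(x_1,\dots,x_r)$. The integrand contains $\det G$, where $G$ is the Gram matrix of the tangent spaces at the $r$ summands. When $r$ is proportional to the generic rank, this weight couples the summands strongly, and we need to understand $G$ under it.

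In Section \ref{sec:reg} we replace $G$ by $\varepsilon+G$. The total mass then becomes exactly the B\'ezout number, so that we obtain an exchangeable probability measure, together with a flow that changes $\varepsilon$. In Section \ref{sec:cavity} we use the flow to add one summand, and we show that this summand is close to a Gaussian vector independent of the previous ones. A conserved moment map and a convexity argument show that its covariance is scalar. In Section \ref{sec:spectrum} we deduce that $G$ has few small eigenvalues, and that deleting $o(r)$ summands makes all eigenvalues at least polynomially large. This allows us to remove the regularization in Section \ref{sec:degree}.

Several ideas are borrowed. The flow is Moser's \cite{Moser}, and the invariance of the law of the moment map goes back to Duistermaat and Heckman \cite{DH}. The convexity is that of Kempf and Ness \cite{KN}. Adding one particle is the cavity method of statistical physics, and the resolvent computation follows Marchenko and Pastur \cite{MP}. The deletion procedure adapts the barrier method of \cite{BSS} to blocks. Computing a degree as a volume is classical; Rosana and Schmidt \cite{RS} recently did so for tensor train varieties.

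\section{Preliminaries}

\subsection{The Terracini matrix}
Hermitian products are conjugate linear in the first variable. We write $|\cdot|$ for Euclidean norms, $\|\cdot\|$ for the operator norm and $\|\cdot\|_{\HS}$ for the Hilbert--Schmidt norm. For an operator $A$ on $V^{\otimes k}$ we set $\|A\|_2^2:=n^{-k}\|A\|_{\HS}^2$, and for $k=1$ we set $\tau(A):=\frac1n\tr A$. Scalars stand for multiples of the identity $\Id$. Operators on $W$ are extended by zero to $V^{\otimes d}$.

For an operator $A$ on $V$, let $\widehat A$ be the restriction to $W$ of the average of the $d$ operators $\Id\otimes\dots\otimes A\otimes\dots\otimes\Id$. Then $\tr\widehat A=N\tau(A)$. If $A$ is Hermitian, then $(\widehat A)^2\preceq\widehat{A^2}$.

Put $f(z):=d^{-1/2}z^{\otimes d}$. Its differential is $J_zv=\sqrt d\,P_W(z^{\otimes(d-1)}\otimes v)$, where $P_W$ is the orthogonal projection onto $W$. For $x=(x_1,\dots,x_r)\in V^r=\C^m$, where $m:=rn$, we define
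\[
F(x):=\sum_i f(x_i),\qquad J(x):=[J_{x_1}|\cdots|J_{x_r}],\qquad G(x):=J(x)^*J(x).
\]
The differential $J(x)$ of $F$ is the \emph{Terracini matrix}. Let $K$ be the $r\times r$ matrix with entries $\ip{x_i}{x_j}^{d-1}$. The $n\times n$ blocks of $G$ are
\begin{equation}\label{eq:G}
G_{ij}=K_{ij}\Id+(d-1)\ip{x_i}{x_j}^{d-2}\,x_jx_i^*,\qquad\text{and moreover}\qquad G\preceq d\,K\otimes\Id .
\end{equation}
The inequality holds because $P_W$ is a contraction.

For $\lambda>0$ set $Q_\lambda(x):=\lambda(\lambda+J(x)J(x)^*)^{-1}$. This is a regularized projection onto the normal space of $\Sec_r$. For any operator $Q$ on $W$ set
\[
M_Q(z):=J_z^*QJ_z .
\]
Let $x^{(i)}$ denote $x$ with $x_i$ removed. The Schur complement formula gives
\begin{equation}\label{eq:schur}
\big((\lambda+G)^{-1}\big)_{ii}=\big(\lambda+M_{Q_\lambda(x^{(i)})}(x_i)\big)^{-1}.
\end{equation}
The difference $Q_\lambda(x^{(i)})-Q_\lambda(x)$ is positive semidefinite, of norm at most $1$ and of rank at most $n$.

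The maps $J\mapsto\lambda(\lambda+JJ^*)^{-1}$ and $J\mapsto J^*(\lambda+JJ^*)^{-1}$ are bounded and Lipschitz in operator norm, with constants at most $1/\lambda$ for $\lambda\leq1$. Indeed, up to scalars they are blocks of the resolvent of $\left(\begin{smallmatrix}0&J\\J^*&0\end{smallmatrix}\right)$ at $i\sqrt\lambda$.

\subsection{Two known theorems}

\begin{theorem}[Generic identifiability, {\cite[Theorem 1.1]{COV}}]\label{thm:COV}
If $d\geq3$, $n\geq7$ and $rn<N$, a general element of $\Sec_r$ is a sum of $r$ symmetric tensors of rank one in exactly one way, up to order.
\end{theorem}

\begin{theorem}[Restricted invertibility, \cite{SpSr}, {\cite[Theorem 3.1]{MSS}}]\label{thm:RI}
Let $P$ be an orthogonal projection of rank $r_1$ on $\C^r$. For every $k<r_1$, some principal $k\times k$ submatrix of $P$ has all its eigenvalues at least $(1-\sqrt{k/r_1})^2\,r_1/r$.
\end{theorem}

\subsection{The degree as a Gaussian integral}
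For $n\geq7$ and $kn<N$ define
\[
p_k:=\Big(\frac n\pi\Big)^{kn}\int_{V^k}\det G(x)\,e^{-nd|F(x)|^2}\,dx .
\]

\begin{lemma}\label{lem:p}
We have $p_k=k!\,d^{-k(n-1)}\deg\sigma_k$. Moreover $p_{k+l}\leq p_kp_l$ and $p_k\leq1$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:COV} the map $F:V^k\to\Sec_k$ is generically $d^kk!$ to one, and its real Jacobian is $\det G$. Inside a ball centred at the origin, the volume of a complex cone is its degree times the volume of a linear space of the same dimension. Hence $\int_{\Sec_k}e^{-nd|y|^2}=(\pi/nd)^{kn}\deg\sigma_k$, which proves the formula.

The cone $\Sec_k\times\Sec_l$ has degree $\deg\sigma_k\deg\sigma_l$. Addition is a linear map from it to $\Sec_{k+l}$, and it is generically $\binom{k+l}{k}$ to one. Pulling back a general affine space of complementary dimension, we get from B\'ezout's inequality that
\[
\binom{k+l}k\deg\sigma_{k+l}\leq\deg\sigma_k\deg\sigma_l.
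\]
This says that $p_{k+l}\leq p_kp_l$. Finally $p_1=1$, because $\deg\sigma_1=d^{n-1}$.
\end{proof}

\subsection{A lemma on Gaussian polynomials}
Throughout, $g$ is a complex Gaussian vector in $V$ with covariance $\frac1n\Id$. For a linear map $Z$ defined on $V^{\otimes d}$ we have
\begin{equation}\label{eq:second}
\E|Zg^{\otimes d}|^2\leq d!\,n^{-d}\|Z\|_{\HS}^2 .
\end{equation}
For $\Sigma\succeq0$ put $\Mb_Q(\Sigma):=\E\,M_Q(\Sigma^{1/2}g)$. Wick's formula gives, for every $A$,
\begin{equation}\label{eq:Mbar}
\tau\big(A\,\Mb_Q(\Sigma)\big)=\frac{d!}{n^d}\tr\big(Q\,(\Sigma^{\otimes(d-1)}\otimes A)\big),\qquad
\tau\big(A\,\Mb_Q(\Id)\big)=\frac{d!}{n^d}\tr(Q\widehat A).
\end{equation}
In particular, as long as $Q$ and $\Sigma$ have bounded operator norms, $\Mb_Q(\Sigma)$ is a bounded Lipschitz function of $(Q,\Sigma)$, both for $\|\cdot\|$ and for $\|\cdot\|_2$. The next lemma is proved in Appendix \ref{app:chaos}.

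\begin{lemma}\label{lem:chaos}
Let $\|Q\|\leq1$ and let $L$ be an operator on $V$. There is $C$, depending only on $d$ and on a bound for $\|L\|$, such that:
\begin{enumerate}
\item $\E\|M_Q(Lg)-\Mb_Q(LL^*)\|_2^2\leq C/n$;
\item for every operator $Y$ on $V$ there is $Y'$ with $\E|M_Q(Lg)Yg-Y'g|^2\leq C\|Y\|_2^2/n$.
\end{enumerate}
\end{lemma}

\section{The regularized volume}\label{sec:reg}

\subsection{Exact identities}
In this subsection $\Phi$ is any homogeneous polynomial map of degree $d$ from $\C^m$ to a Hermitian space, and $J$ is its differential. For a positive definite $m\times m$ matrix $D$ set
\[
\Gamma:=D+J^*J,\qquad H:=\ip x{Dx}+d|\Phi(x)|^2,\qquad \nu_{\Phi,D}:=\Big(\frac n\pi\Big)^m\det\Gamma\;e^{-nH}\,dx .
\]

\begin{lemma}\label{lem:exact}
The following statements hold.
\begin{enumerate}
\item For a smooth path $D(t)$, the flow of $\dot x=-\frac12\Gamma^{-1}\dot Dx$ carries the measures $\nu_{\Phi,D(t)}$ to one another.
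\item $\nu_{\Phi,D}$ is a probability measure. As $t\to\infty$, the law of $\sqrt t\,x$ under $\nu_{\Phi,tD}$ tends to the Gaussian law with covariance $(nD)^{-1}$.
\item Under $\nu_{\Phi,D}$ we have $n\,\E\,xx^*=\E\,\Gamma^{-1}$.
\item Let $x\sim\nu_{\Phi,\varepsilon\Id}$, and let $y$ be Gaussian with covariance $(n\varepsilon)^{-1}\Id$. Then $\E\,u(x)\leq\E\,u(y)$ for every continuous plurisubharmonic function $u$ of at most exponential growth.
\end{enumerate}
\end{lemma}

\begin{proof}
Euler's identity $Jx=d\,\Phi(x)$ gives $\bar\partial H=\Gamma x$. Since $\partial_c\Gamma_{ab}=\partial_b\Gamma_{ac}$, differentiating the determinant and the inverse gives
\begin{equation}\label{eq:piola}
\sum_b\partial_b\big(\det\Gamma\,(\Gamma^{-1})_{ba}\big)=0\qquad\text{for every }a.
\end{equation}

(1) Along the flow, the derivative of $H$ is $\ip x{\dot Dx}+2\operatorname{Re}\ip{\Gamma x}{\dot x}=0$. So $H$ is conserved and the flow is complete. By \eqref{eq:piola}, the real divergence of $\det\Gamma\cdot\dot x$ equals $-\det\Gamma\,\tr(\Gamma^{-1}\dot D)=-\partial_t\det\Gamma$. This is the continuity equation for $\det\Gamma\,dx$.

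(2) The density of $\sqrt t\,x$ is
\[
(n/\pi)^m\det(D+t^{-d}J^*J)\exp\big(-n\ip x{Dx}-ndt^{-d}|\Phi|^2\big).
\]
It converges in $L^1$ to the Gaussian density. By (1), its total mass does not depend on $t$.

(3) Let $\xi:\C^m\to\C^m$ be smooth, with $\xi$ and its first derivatives of at most exponential growth. Integrating the divergence of $e^{-nH}\det\Gamma\cdot\Gamma^{-1}\xi$ and using \eqref{eq:piola}, we obtain
\begin{equation}\label{eq:stein}
\E\tr(\Gamma^{-1}\partial\xi)=n\,\E\ip x\xi,\qquad\text{where }(\partial\xi)_{ab}=\partial_b\xi_a .
\end{equation}
Now let $\xi$ range over the linear maps.

(4) Take $x$ and $y$ independent. For $0<t<1$ the function $u_t(x):=\E_y\,u(\sqrt t\,x+\sqrt{1-t}\,y)$ is smooth and plurisubharmonic. Let $\Lambda_t\succeq0$ be its Levi form. The heat equation and \eqref{eq:stein} with $\xi=\bar\partial u_t$ give
\[
\frac{d}{dt}\E\,u_t=\frac1t\,\E\Big[\operatorname{Re}\ip x{\bar\partial u_t}-\frac{\tr\Lambda_t}{n\varepsilon}\Big]=\frac1{nt}\,\E\tr\big((\Gamma^{-1}-\varepsilon^{-1})\Lambda_t\big)\leq0 .\qedhere
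\]
\end{proof}

\subsection{Standing assumptions}
From now until the end of Section \ref{sec:spectrum} we fix $\varepsilon\in(0,\frac12)$, we take $n$ large, and we assume that
\[
\alpha:=\frac{d!\,m}{n^d}=\frac{d!\,r}{n^{d-1}}\in\Big[\frac12,1\Big].
\]
We write $\nu_r:=\nu_{F,\varepsilon\Id}$ and $Q(x):=Q_\varepsilon(x)$. The measure $\nu_r$ is invariant under permutations of $x_1,\dots,x_r$.

Constants $C$ may depend on $d$ and $\varepsilon$, but exponents $c>0$ depend \emph{only on $d$}. A random variable $X\geq0$ is \emph{negligible} if $\E\min(1,X)\leq Cn^{-c}$. We write $X\approx Y$ if $|X-Y|$ is negligible. For operators on $V$, the same notation means that $\|X-Y\|_2$ is negligible.

For $U\subset\{1,\dots,r\}$ let $X_U$ be the matrix with columns $x_i$, $i\in U$. Let $X$ be the matrix with all the columns.

\begin{lemma}\label{lem:apriori}
Under $\nu_r$, and also under $\nu_{r-1}$, with probability at least $1-e^{-\sqrt n}$ we have
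\begin{equation}\label{eq:ap1}
\max_i|x_i|\leq C,\qquad\|X\|^2\leq Cr/n .
\end{equation}
With probability at least $9/10$ we have
\begin{equation}\label{eq:ap2}
\|K\|\leq C\log n,\qquad\|X_U\|^2\leq C(1+|U|/n)\log n\quad\text{for all }U.
\end{equation}
\end{lemma}

\begin{proof}
The four functions
\[
\max_i|x_i|,\qquad\|X\|,\qquad\max_U\frac{\|X_U\|}{\sqrt{1+|U|/n}},\qquad\|K\|^{1/2}
\]
are norms of holomorphic maps, hence plurisubharmonic. For independent Gaussian vectors with covariance $(n\varepsilon)^{-1}\Id$, their means are at most $C$, $C\sqrt{r/n}$, $C\sqrt{\log n}$ and $C\sqrt{\log n}$. The first three bounds follow from the usual tail bound for the norm of a Gaussian matrix and a union bound. The last follows from the inequality \cite{Tropp}
\[
\E\Big\|\sum y_iy_i^*\Big\|\leq C\Big(\Big\|\sum\E\,y_iy_i^*\Big\|+\log n\cdot\E\max_i|y_i|^2\Big),
\]
applied to the independent vectors $y_i=x_i^{\otimes(d-1)}$.

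Lemma \ref{lem:exact}(4) and Markov's inequality now give \eqref{eq:ap2}. If $u$ is one of the first two functions, it is $1$-Lipschitz, so in the Gaussian case $\E\,e^{\sqrt n(u-\E u)}\leq C$. Applying Lemma \ref{lem:exact}(4) to $e^{\sqrt n\,u}$ gives \eqref{eq:ap1}.
\end{proof}

\subsection{The moment map}
Let $R_i$ be the $i$-th diagonal block of $\Gamma^{-1}=(\varepsilon+G)^{-1}$, and let $\overline R:=\frac1r\sum_iR_i$.

\begin{proposition}\label{prop:moment}
Under $\nu_r$ we have $H\leq2r$ with probability $1-o(1)$, and
\[
\Mb_{Q(x)}(\Id)\approx1-\alpha+\alpha\varepsilon\overline R .
\]
\end{proposition}

\begin{proof}
Let Hermitian operators $A$ on $V$ act diagonally on $V^r$. For $D=t\Id$, define a Hermitian operator $\mu$ on $V$ by
\[
\tr(A\mu)=t\ip x{Ax}+d\ip F{\widehat AF}.
\]
Since $JAx=d\,\widehat AF$, we have $\bar\partial\tr(A\mu)=\Gamma Ax$. As in the case of $H$, it follows that $\mu$ is conserved by the flow of Lemma \ref{lem:exact}(1). Letting $t\to\infty$, we see that under $\nu_r$ the matrix $\mu$ has exactly the law of $\sum_{i\leq r}g_ig_i^*$, where the $g_i$ are independent copies of $g$. Since $r\geq n^2/C$, with probability $1-O(e^{-n})$ we have
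\begin{equation}\label{eq:wishart}
\|\tfrac nr\mu-\Id\|\leq Cn^{-1/2},\qquad H=\tr\mu\leq2r .
\end{equation}

Let $\|A\|\leq1$ and $s=n^{-1/3}$. Replace $D=\varepsilon\Id$ by $\varepsilon e^{sA}$ and $F$ by $e^{s\widehat A/2}F$. By Lemma \ref{lem:exact}(2) the total mass is still $1$. The function $H$ increases by at most $s\tr(A\mu)+s^2H$. The function $\log\det(\varepsilon e^{sA}+J^*e^{s\widehat A}J)$ is convex in $s$ by the Cauchy--Binet formula, so it lies above its tangent at $s=0$. Using $J\Gamma^{-1}J^*=1-Q$, we get
\[
\E\exp(s\Psi_A-s^2nH)\leq1,\qquad\Psi_A:=\varepsilon\sum_i\tr(AR_i)+\tr\big(\widehat A(1-Q)\big)-n\tr(A\mu).
\]
Hence $\Prob\{\Psi_A>3sm,\ H\leq2r\}\leq e^{-s^2m}$, where $s^2m\geq n^{7/3}/C$.

The unit ball of Hermitian matrices has a $\frac12$-net with at most $5^{n^2}$ elements, and $\Psi_A$ is linear in $A$. So $\sup_{\|A\|\leq1}|\Psi_A|\leq6sm$ with probability $1-O(e^{-n})$. Multiply by $d!/n^d$ and use \eqref{eq:Mbar} and \eqref{eq:wishart}. We find that $\tau(AZ)=O(n^{-1/3})$ for all Hermitian $A$ with $\|A\|\leq1$, where
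\[
Z:=\alpha\varepsilon\overline R+1-\Mb_Q(\Id)-\alpha.
\]
Since $\|Z\|\leq C$, we can take $A=Z/C$.
\end{proof}

\section{Adding one summand}\label{sec:cavity}

\subsection{The flow}
Write $x=(x',z)\in V^{r-1}\times V$. Let $D$ be equal to $\varepsilon$ on $V^{r-1}$ and to $t$ on $V$. Put $B(x'):=J(x')^*(\varepsilon+J(x')J(x')^*)^{-1}$. By the Schur complement formula, the flow of Lemma \ref{lem:exact}(1) reads
\[
\frac{dz}{dt}=-\frac12\big(t+M_{Q(x')}(z)\big)^{-1}z,\qquad\frac{dx'}{dt}=-B(x')J_z\frac{dz}{dt}.
\]
Substitute $t=\varepsilon/s^2$ and $z=sw$, and set $v_Q(s,w):=(\varepsilon+s^{2d}M_Q(w))^{-1}w$. With $Q=Q(x')$ the equations become
\begin{align}
\frac{dw}{ds}&=-s^{2d-1}M_Q(w)\,v_Q(s,w),\label{eq:flow1}\\
\frac{dx'}{ds}&=-\varepsilon s^{d-1}B(x')J_w\,v_Q(s,w)=-B(x')\frac{d}{ds}f(sw).\label{eq:flow2}
\end{align}
This system is smooth for $s\in[0,1]$. The norm $|w|$ does not increase and $|dx'/ds|\leq C|w|^d$, so solutions starting at $s=0$ exist on all of $[0,1]$.

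For $s>0$, the transported density of $(x',w)$ is
\[
\Big(\frac n\pi\Big)^m\det(\varepsilon+G(x'))\,\det\big(\varepsilon+s^{2d}M_Q(w)\big)\,e^{-n(\varepsilon|x'|^2+\varepsilon|w|^2+d|F(x')+s^df(w)|^2)}.
\]
As $s\to0$ it converges to the density of $(x^0,g/\sqrt\varepsilon)$, where $x^0\sim\nu_{r-1}$ and $g$ are independent. Therefore \emph{the solution that starts at $(x^0,g/\sqrt\varepsilon)$ has law $\nu_r$ at $s=1$.}

\subsection{The frozen flow}
We first study \eqref{eq:flow1} for a fixed operator $0\preceq Q\preceq1$. Let $w_Q(s)$ be the solution with $w_Q(0)=g/\sqrt\varepsilon$. The computation above, applied to the map $\Phi=Q^{1/2}f$ on $V$, shows that $w_Q(1)$ has law $\nu_{\Phi,\varepsilon\Id}$. The next lemma says that this flow is almost linear.

\begin{lemma}\label{lem:frozen}
There are operators $L_Q(s)$ on $V$, continuous in $(Q,s)$ and of norm at most $C$, such that:
\begin{enumerate}
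\item $\E|w_Q(s)-L_Q(s)g|^2\leq C/n$;
\item $\|L_Q(s)-L_{Q'}(s)\|_2\leq C(\|Q-Q'\|_2+n^{-1/2})$;
\item if $\Sigma_Q:=L_Q(1)L_Q(1)^*$ and $S_Q:=(\varepsilon+\Mb_Q(\Sigma_Q))^{-1}$, then $\|\Sigma_Q-S_Q\|_2\leq Cn^{-1/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vector field in \eqref{eq:flow1} is $C$-Lipschitz on the ball of radius $2/\sqrt\varepsilon$. Hence replacing $g$ by $\theta:=g/|g|$ changes the solution by $O(n^{-1/2})$ in $L^2$. In the proof of (1) and (2) we may thus start from $\theta/\sqrt\varepsilon$. We work in the Hilbert space of $V$-valued $L^2$ functions of $\theta$.

Let $\mathcal P$ be the orthogonal projection onto the complex linear functions, so that $\mathcal P\varphi=Y\theta$ with $Y=n\E[\varphi\,\theta^*]$. If $\varphi$ is $C$-Lipschitz, then $\|Y\|\leq C$. Indeed, for unit vectors $a$ and $b$, the Poincar\'e inequality on the sphere gives $\operatorname{Var}\ip a\varphi\leq C/n$, while $\ip b\theta$ is centred with variance $1/n$. We define $L_Q(s)$ by $\mathcal Pw_Q(s)=L_Q(s)\theta$. The flow is $C$-Lipschitz, so $\|L_Q(s)\|\leq C$.

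(1) Write $L=L_Q(s)$, and let $\mathcal M$ be the operator of multiplication by $M_Q(L\theta)$. It is positive and of norm at most $C$. Averaging over $|g|$ in Lemma \ref{lem:chaos}(2) gives $\|(1-\mathcal P)\mathcal M\mathcal P\|\leq Cn^{-1/2}$. So the commutator of $\mathcal P$ with $\mathcal M$ has norm at most $Cn^{-1/2}$. The same then holds for its commutator with $(\varepsilon+s^{2d}\mathcal M)^{-1}$.

It follows that $v_Q(s,L\theta)$ and $M_Q(L\theta)v_Q(s,L\theta)$ are within $Cn^{-1/2}$ of their projections. Let $e(s):=\|(1-\mathcal P)w_Q(s)\|_{L^2}$. Comparing the vector field at $w_Q(s)$ and at $L\theta$, we get
\[
e(s)\leq C\int_0^s\big(e(s')+n^{-1/2}\big)\,ds'.
\]
Gronwall's lemma proves (1).

(2) At a point $w$, the vector fields for $Q$ and $Q'$ differ by
\[
\varepsilon s^{2d-1}\big(\varepsilon+s^{2d}M_{Q'}(w)\big)^{-1}M_{Q-Q'}(w)\,v_Q(s,w).
\]
Take $w=w_Q(s)$. Up to errors $Cn^{-1/2}$ in $L^2$, we may replace $w$ by $L\theta$, and $v_Q(s,w)$ by $Y\theta:=\mathcal Pv_Q(s,L\theta)$. Here $\|Y\|\leq C$, because $\theta\mapsto v_Q(s,L\theta)$ is $C$-Lipschitz. The resulting vector has length at most $C|(Q-Q')(L^{\otimes(d-1)}\otimes Y)\theta^{\otimes d}|$. By \eqref{eq:second} its $L^2$ norm is at most $C\|Q-Q'\|_2$. Gronwall's lemma then bounds $\|w_Q(s)-w_{Q'}(s)\|_{L^2}$, and applying $\mathcal P$ gives (2).

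(3) Return to the Gaussian initial condition, and let $w=w_Q(1)$. Lemma \ref{lem:exact}(3) gives
\[
\E\ip w{Aw}=\E\,\tau\big(A(\varepsilon+M_Q(w))^{-1}\big).
\]
Let $\|A\|\leq C$. By (1), the left side is $\tau(A\Sigma_Q)+O(n^{-1/2})$. By (1) and Lemma \ref{lem:chaos}(1), the right side is $\tau(AS_Q)+O(n^{-1/2})$. Take $A=\Sigma_Q-S_Q$.
\end{proof}

\subsection{The other summands barely move}
The old summands move by a total amount of order one. We show that this displacement is spread over all of them, so that the Terracini matrix hardly changes.

\begin{proposition}\label{prop:coupling}
Let $(x',z)\sim\nu_r$ be the value at $s=1$ of the solution of \eqref{eq:flow1}--\eqref{eq:flow2} that starts at $(x^0,g/\sqrt\varepsilon)$. Then $|z|\leq|g|/\sqrt\varepsilon$, and the quantities
\[
|z-L_{Q(x^0)}(1)g|,\qquad\max_i|x_i'-x_i^0|,\qquad\|J(x')-J(x^0)\|
\]
are negligible.
\end{proposition}

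\begin{proof}
The first claim was noted above. For the others we may assume that $x^0$ satisfies \eqref{eq:ap1} and that $|g|\leq2$. Write $L(s)=L_{Q(x^0)}(s)$, and set
\[
\tilde w(s):=w_{Q(x^0)}(s),\qquad\tilde x(s):=x^0-B(x^0)f(s\tilde w(s)),\qquad\zeta(s):=-B(x^0)f(sL(s)g).
\]
The configurations $x'(s)$, $\tilde x(s)$ and $x^0+\zeta(s)$ are within Euclidean distance $C$ of $x^0$, so all their vectors have bounded length. For two such configurations,
\begin{equation}\label{eq:JLip}
\|J(x)-J(y)\|^2\leq\sum_i\|J_{x_i}-J_{y_i}\|^2\leq C|x-y|^2 .
\end{equation}

For the displacement $\zeta=\zeta(s)$ there is a better bound. The norm of $J(x^0+\zeta)-J(x^0)$ is at most $\sqrt d$ times the norm of the matrix with columns $(x_i^0+\zeta_i)^{\otimes(d-1)}-(x_i^0)^{\otimes(d-1)}$. Expand these columns as telescoping sums. Each term has one factor $\zeta_i$ and, since $d\geq3$, at least one factor $x_i^0$ or $x_i^0+\zeta_i$. A matrix with columns $a_i\otimes b_i$ has norm at most $\max_i|b_i|$ times the norm of the matrix with columns $a_i$. By \eqref{eq:ap1} we obtain
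\[
\|J(x^0+\zeta)-J(x^0)\|\leq C\sqrt{r/n}\,\max_i|\zeta_i| .
\]

The $i$-th block row of $B(x^0)$ has rank at most $n$ and norm at most $C$. Hence \eqref{eq:second} gives $\E_g|\zeta_i|^2\leq Cn^{1-d}\leq C/r$. Each $\zeta_i$ is a polynomial of degree $d$ in $g$, so Gaussian hypercontractivity gives $\E_g\max_i|\zeta_i|\leq Cr^{-1/2}(\log n)^{d/2}$. Combining this with \eqref{eq:JLip} and Lemma \ref{lem:frozen}(1), we get
\begin{equation}\label{eq:defect}
\E_g\big[\|J(\tilde x(s))-J(x^0)\|\,;\,|g|\leq2\big]\leq Cn^{-1/3}\qquad\text{for all }s\in[0,1].
\end{equation}

The right sides of \eqref{eq:flow1}--\eqref{eq:flow2} are $C$-Lipschitz functions of $w$ and of $J(x')$, the latter in operator norm. The pair $(\tilde x,\tilde w)$ solves the same system with $J(x')$ replaced by $J(x^0)$. By \eqref{eq:JLip} and Gronwall's lemma,
\[
|x'-\tilde x(1)|+|z-\tilde w(1)|\leq C\int_0^1\|J(\tilde x(s))-J(x^0)\|\,ds .
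\]
This is negligible by \eqref{eq:defect}. By Lemma \ref{lem:frozen}(1), we conclude that $z\approx L(1)g$ and $x'\approx x^0+\zeta(1)$. The claims follow from \eqref{eq:JLip} and the bounds for $\zeta$.
\end{proof}

\subsection{The new summand is isotropic}
Although $\nu_r$ is unitarily invariant, a typical configuration could still prefer some random directions. We rule this out. The moment map says that the normal space has more weight in a preferred direction, and convexity says that the new summand avoids such a direction.

\begin{proposition}\label{prop:iso}
Let $\gamma$ be the positive solution of $\gamma^d(1-\alpha+\alpha\varepsilon\gamma)=1-\varepsilon\gamma$. Then $\frac12\leq\gamma\leq\frac1\varepsilon$ and $\Sigma_{Q(x^0)}\approx\gamma\Id$. Consequently, after rotating $g$ by a unitary matrix that depends only on $x^0$, we have $z\approx\sqrt\gamma\,g$ in Proposition \ref{prop:coupling}.
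\end{proposition}

\begin{proof}
The left side of the equation increases with $\gamma$, and the right side decreases with slope $-\varepsilon$. This gives uniqueness, and comparing the two sides at $\frac12$ and $\frac1\varepsilon$ gives the bounds.

Let $x=(x',z)$, $Q=Q(x)$ and $S=S_Q$. Note that $C^{-1}\preceq S\preceq\varepsilon^{-1}$. By \eqref{eq:schur}, Proposition \ref{prop:coupling} and Lemma \ref{lem:chaos}(1), we have $R_r\approx S_{Q(x^0)}$. The operator $Q(x')-Q$ has rank at most $n$, so $\|Q-Q(x^0)\|_2$ is negligible. By Lemma \ref{lem:frozen}(2), it follows that
\[
\Sigma_{Q(x^0)}\approx\Sigma_Q\qquad\text{and}\qquad R_r\approx S.
\]

The matrix $S$ is a symmetric function of $x_1,\dots,x_r$. By exchangeability, $\E\|R_i-S\|_2$ does not depend on $i$, and therefore $\overline R\approx S$. Proposition \ref{prop:moment} and Lemma \ref{lem:frozen}(3) now give
\begin{equation}\label{eq:two}
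\Mb_Q(\Id)\approx1-\alpha+\alpha\varepsilon S,\qquad\Mb_Q(S)\approx\Mb_Q(\Sigma_Q)=S^{-1}-\varepsilon .
\end{equation}

Consider $\psi(t):=\frac1d\log\tr\big(Q\,(S^t)^{\otimes d}\big)$. In an eigenbasis of $S$ the trace is a sum of exponentials with nonnegative coefficients, so $\psi$ is convex. By \eqref{eq:Mbar},
\[
\psi'(t)=\frac{\tau\big(S^t\log S\cdot\Mb_Q(S^t)\big)}{\tau\big(S^t\,\Mb_Q(S^t)\big)}.
\]
For $t\in[0,1]$ the denominator is at least $C^{-1}\tau(\Mb_Q(\Id))$. By \eqref{eq:two}, it is thus bounded below outside an event of probability $Cn^{-c}$. Put $\chi:=\tau(S\log S)-\tau(S)\tau(\log S)$. Then \eqref{eq:two} yields
\[
\psi'(0)\approx\tau(\log S)+\frac{\alpha\varepsilon\chi}{1-\alpha+\alpha\varepsilon\tau(S)},\qquad
\psi'(1)\approx\tau(\log S)-\frac{\varepsilon\chi}{1-\varepsilon\tau(S)} .
\]
In terms of the eigenvalues $s_a\leq1/\varepsilon$ of $S$,
\[
\chi=\frac1{2n^2}\sum_{a,b}(s_a-s_b)(\log s_a-\log s_b)\geq\varepsilon\|S-\tau(S)\|_2^2 .
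\]
Since $\psi'(0)\leq\psi'(1)$, the quantity $\chi$ is negligible. Hence $S\approx\tau(S)\Id$.

It follows that $\Mb_Q(S)\approx\tau(S)^{d-1}\Mb_Q(\Id)$. By \eqref{eq:two}, the number $\tau(S)$ solves the equation for $\gamma$ up to a negligible error, so $\tau(S)\approx\gamma$. Thus $\Sigma_{Q(x^0)}\approx\Sigma_Q\approx S\approx\gamma\Id$. The last assertion follows from the polar decomposition of $L_{Q(x^0)}(1)$.
\end{proof}

The rotated vector $g$ is again Gaussian and independent of $x^0$. We use this version of the coupling from now on.

\section{The spectrum of the Terracini matrix}\label{sec:spectrum}

\subsection{There are few small eigenvalues}
The errors in the coupling are polynomially small. We can therefore use it at scales far below $\varepsilon$.

\begin{proposition}\label{prop:small}
There is $c_0=c_0(d)\in(0,1)$ such that the following holds under $\nu_r$ for large $n$, with $\lambda_0:=n^{-c_0}$. For every $\lambda\in[\lambda_0,1]$,
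\[
\frac1m\,\E\tr(\lambda+G)^{-1}\leq2^{d+1}\min\Big(\frac1{1-\alpha},\frac1{\sqrt\lambda}\Big).
\]
Moreover, $\Prob\{\max_{j<r}|\ip{x_j}{x_r}|>\lambda_0\}\leq\lambda_0$.
\end{proposition}

\begin{proof}
By Propositions \ref{prop:coupling} and \ref{prop:iso}, we have $\max_j|\ip{x_j'}z|\approx\sqrt\gamma\max_j|\ip{x_j^0}g|$. The latter is negligible by \eqref{eq:ap1} and independence. This proves the second claim for all small enough $c_0$.

For the first claim, we write in this proof
\[
Q:=Q_\lambda(x),\qquad S:=\big(\lambda+\Mb_Q(\gamma\Id)\big)^{-1},
\]
and we let $Q^0$ and $S^0$ be the same objects for $x^0$. We call an error \emph{admissible} if its expected size is at most $C\lambda^{-b}n^{-c}$, where $b$ and $c>0$ depend only on $d$.

By Proposition \ref{prop:coupling}, the error $\|Q_\lambda(x')-Q^0\|$ is admissible. The operator $\Delta=Q_\lambda(x')-Q$ is positive and has trace at most $n$. So \eqref{eq:Mbar} gives
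\[
\|\Mb_\Delta(\gamma\Id)\|\leq\tr\Mb_\Delta(\gamma\Id)\leq Cn^{2-d}.
\]
Hence $\|S-S^0\|$ is admissible, in \emph{operator} norm. Put $M_i:=M_{Q_\lambda(x^{(i)})}(x_i)$. By the coupling and Lemma \ref{lem:chaos}(1), the error $\|(\lambda+M_r)^{-1}-S^0\|_2$ is admissible too. By \eqref{eq:schur} and exchangeability, $\frac1m\E\tr(\lambda+G)^{-1}$ equals $\E\,\tau(S)$ up to an admissible error.

The resolvent identity gives
\[
1-Q=\frac1\lambda\sum_iQJ_{x_i}J_{x_i}^*=\sum_iQ_\lambda(x^{(i)})J_{x_i}(\lambda+M_i)^{-1}J_{x_i}^* .
\]
Multiply by $\widehat S$ and take traces. By exchangeability,
\begin{equation}\label{eq:MP}
\frac{d!}{n^d}\,\E\tr\big(\widehat S(1-Q)\big)=\alpha\,\E\,\tau\Big((\lambda+M_r)^{-1}J_z^*\,\widehat S\,Q_\lambda(x')J_z\Big).
\end{equation}
By \eqref{eq:Mbar} and $N\geq n^d/d!$, the left side is at least
\[
\E\,\tau(S)-\gamma^{1-d}\,\E\,\tau\big(S\,\Mb_Q(\gamma\Id)\big)\geq\E\,\tau(S)-2^{d-1}.
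\]

On the right side we replace $(\lambda+M_r)^{-1}$, $\widehat S$, $Q_\lambda(x')$ and $z$ by $S^0$, $\widehat{S^0}$, $Q^0$ and $\sqrt\gamma\,g$. The error is admissible, because $|z|\leq C|g|$ and the other factors have norm at most $1/\lambda$. We then average over $g$. By \eqref{eq:Mbar}, the normalized trace becomes
\[
\gamma^{d-1}\frac{d!}{n^d}\tr\big(Q^0(\widehat{S^0})^2\big)\leq\tau\big((S^0)^2\,\Mb_{Q^0}(\gamma\Id)\big)=\tau(S^0)-\lambda\,\tau\big((S^0)^2\big).
\]
Choose $c_0$ so small that all the admissible errors above tend to zero for $\lambda\geq n^{-c_0}$. Then \eqref{eq:MP} gives
\[
(1-\alpha)\,\E\,\tau(S)+\alpha\lambda\,\E\,\tau(S^2)\leq2^d .
\]
Both bounds follow, since $\alpha\geq\frac12$ and $(\E\,\tau(S))^2\leq\E\,\tau(S^2)$.
\end{proof}

\subsection{Deleting a few summands}
A few extremely small eigenvalues could still destroy $\det G$. The following deterministic statement removes them. Put
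\[
h:=\lambda_0^{1/100}=n^{-c_0/100}.
\]
For a set of indices $I$, let $x_I$ be the corresponding subconfiguration, and let $G_I$ and $K_I$ be its matrices.

\begin{proposition}\label{prop:prune}
Let $n$ be large, and suppose that $x\in V^r$ has the following properties:
\begin{enumerate}
\item[(i)] $\max_i|x_i|\leq C$, and \eqref{eq:ap2} holds;
\item[(ii)] all but at most $hr$ indices $i$ satisfy $\max_{j\neq i}|\ip{x_i}{x_j}|\leq\lambda_0$;
\item[(iii)] $\tr(\lambda_0+G)^{-1}\leq Cm/h$.
\end{enumerate}
Then there is a set $I$ with $|I|\geq(1-Ch)r$ and $G_I\succeq m^{-2}$.
\end{proposition}

\begin{proof}
By \eqref{eq:G} and (i) we have $\|G\|\leq C\log n$.

\smallskip
\emph{Step 1: the matrix $K$.} By \eqref{eq:G} and (iii), $\tr(\lambda_0+dK)^{-1}\leq Cr/h$. So the spectral projection of $K$ onto $[h^2,\infty)$ has rank $r_1\geq(1-Ch)r$. Apply Theorem \ref{thm:RI} to it with $k=\lfloor(1-h)r_1\rfloor$, and then discard the exceptional indices of (ii). We get a set $I_0$ such that
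\[
|I_0|\geq(1-Ch)r,\qquad K_{I_0}\succeq h^5,\qquad|\ip{x_i}{x_j}|\leq\lambda_0\ \text{ for distinct }i,j\in I_0 .
\]

\smallskip
\emph{Step 2: thin subspaces.} Let $I\subset I_0$. Let $\Xi$ be the matrix with zero diagonal blocks and with blocks $(d-1)\ip{x_i}{x_j}^{d-2}x_jx_i^*$ for distinct $i,j\in I$. By \eqref{eq:G} we have $G_I\succeq h^5+\Xi$. Let $\Pi=\bigoplus_{i\in I}\Pi_i$, where the $\Pi_i$ are orthogonal projections on $V$ of ranks $\rho_i\leq h^{88}n$. We claim that
\begin{equation}\label{eq:thin}
\|\Pi\,\Xi\,\Pi\|_{\HS}^2\leq h^{79}\tr\Pi .
\end{equation}
The left side equals $(d-1)^2\sum_{i\neq j}|\ip{x_i}{x_j}|^{2d-4}|\Pi_ix_j|^2|\Pi_jx_i|^2$, which is at most
\[
d^2\sum_{i}\sum_{j\neq i}|\ip{x_i}{x_j}|^{2d-4}\,|\Pi_ix_j|^4 .
\]

Fix $i$. Let $U:=\{j\in I\setminus\{i\}:|\Pi_ix_j|^2>h^{80}\}$ and $u:=\sum_{j\in U}|\Pi_ix_j|^2$. Since $|U|\leq h^{-80}u$, the bound \eqref{eq:ap2} gives
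\[
u\leq\rho_i\|X_U\|^2\leq C\rho_i\log n+Ch^8u\log n .
\]
Thus $u\leq C\rho_i\log n$, and the indices in $U$ contribute at most $C\lambda_0^2\rho_i\log n$ to the inner sum. Let $e$ run over an orthonormal basis of the range of $\Pi_i$. The remaining indices contribute at most
\[
h^{80}\sum_e\sum_j\big|\ip{x_i^{\otimes(d-2)}\otimes e}{x_j^{\otimes(d-1)}}\big|^2\leq Ch^{80}\rho_i\|K\| .
\]
This proves \eqref{eq:thin}.

\smallskip
\emph{Step 3: stable pairs.} Let $I\subset I_0$ and $m^{-2}\leq\lambda\leq\lambda_0$, and put $R:=(\lambda+G_I)^{-1}$. By the Schur complement formula, deleting $i$ from $I$ lowers $\tr R$ by
\[
\delta_i:=\tr\big((R^2)_{ii}(R_{ii})^{-1}\big)\geq\tr R_{ii}.
\]
Call the pair $(I,\lambda)$ \emph{stable} if $\delta_i\leq h^{-3}n$ for all $i\in I$. We claim that
\begin{equation}\label{eq:stable}
\tr R\leq Cm/h\qquad\text{for every stable pair.}
\end{equation}
The eigenvalues of $R$ below $1/\lambda_0$ contribute at most $2\tr(\lambda_0+G_I)^{-1}\leq Cm/h$. The others lie in $O(\log n)$ intervals $[s,2s)$ with $s\geq1/\lambda_0$. Let $P$ be the spectral projection of $R$ for one such interval, and let $k$ be its rank. It suffices to show that $sk<m$.

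Suppose that $sk\geq m$. Let $\Delta:=\bigoplus_iR_{ii}$, and let $\Pi=\bigoplus_i\Pi_i$ be the spectral projection of $\Delta$ onto $(h^9s,\infty)$. By stability $\tr R_{ii}\leq h^{-3}n$, so
\[
\rho_i\leq h^{-12}n/s\leq h^{88}n,\qquad\tr\Pi\leq h^{-12}m/s\leq h^{-12}k .
\]
We also have $s^2\tr(\Delta^{-1}P)\leq\tr(\Delta^{-1}R^2)=\sum_i\delta_i\leq h^{-3}m$. Therefore
\[
\tr\big((1-\Pi)P\big)\leq h^9s\tr(\Delta^{-1}P)\leq h^6m/s\leq h^6k .
\]

We now estimate $\tr(P\,\Pi G_I\Pi)=\|G_I^{1/2}\Pi P\|_{\HS}^2$ in two ways. On the range of $P$ we have $G_I\preceq\lambda_0$. Writing $\Pi P=P-(1-\Pi)P$, we get
\[
\tr(P\,\Pi G_I\Pi)\leq2\lambda_0k+2\|G\|h^6k\leq Ch^6k\log n .
\]
On the other hand, \eqref{eq:thin} gives
\[
\tr(P\,\Pi G_I\Pi)\geq h^5\tr(\Pi P)-\|\Pi\,\Xi\,\Pi\|_{\HS}\sqrt k\geq\big(h^5(1-h^6)-h^{33}\big)k .
\]
These bounds are incompatible for large $n$. This proves \eqref{eq:stable}.

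\smallskip
\emph{Step 4: the iteration.} Start from $(I_0,\lambda_0)$. Delete indices with $\delta_i>h^{-3}n$, one at a time, until the pair is stable. If $\lambda<2m^{-2}$, stop. Otherwise halve $\lambda$ and repeat.

Halving $\lambda$ at most doubles $\tr R$. By (iii) and \eqref{eq:stable}, every round starts with $\tr R\leq Cm/h$, so it deletes at most $Ch^2r$ indices. There are $O(\log n)$ rounds, so at most $hr$ indices are deleted in total. At the end $\lambda+G_I\succeq h/(Cm)$ by \eqref{eq:stable}, and $\lambda<2m^{-2}$. Hence $G_I\succeq m^{-2}$.
\end{proof}

\section{The degree and the volume of the tubular neighbourhood}\label{sec:degree}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The upper bound is contained in Lemma \ref{lem:p}. For the lower bound we first treat one rank close to the generic rank, and then deduce the result for all smaller ranks.

Fix $\varepsilon\in(0,\frac12)$ and take $r:=\lfloor(1-h)n^{d-1}/d!\rfloor$, so that $1-\alpha\geq h$. Put $a:=10\cdot2^{d+2}$. Consider the configurations that satisfy the hypotheses of Proposition \ref{prop:prune}, together with
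\begin{equation}\label{eq:good}
H\leq2r,\qquad\int_{\lambda_0}^\varepsilon\tr(\lambda+G)^{-1}\,d\lambda\leq a\sqrt\varepsilon\,m .
\end{equation}
By Lemma \ref{lem:apriori}, Propositions \ref{prop:moment} and \ref{prop:small}, and Markov's inequality, they have $\nu_r$-measure at least $\frac12$. There are at most $2^r$ choices for the set $I$ in Proposition \ref{prop:prune}. So a single set $I$, of size $k\geq(1-Ch)r$, works on a set $\Omega$ of such configurations with $\nu_r(\Omega)\geq2^{-r-1}$.

Let $x\in\Omega$. We compare $\det(\varepsilon+G)$ with $\det G_I$ in three steps. First, Fischer's inequality gives
\[
\det(\varepsilon+G)\leq C^{n(r-k)}\det(\varepsilon+G_I).
\]
Second, $\tr(\lambda+G_I)^{-1}\leq\tr(\lambda+G)^{-1}$, so \eqref{eq:good} gives
\[
\det(\varepsilon+G_I)\leq e^{a\sqrt\varepsilon\,m}\det(\lambda_0+G_I).
\]
Third, $\log(1+y)\leq C\log n\cdot y/(1+y)$ for $0\leq y\leq m^2$. Since $G_I\succeq m^{-2}$, this gives
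\[
\log\frac{\det(\lambda_0+G_I)}{\det G_I}\leq C\lambda_0\log n\cdot\tr(\lambda_0+G_I)^{-1}\leq Ch^{99}m\log n=o(m).
\]

Next we compare the exponents. By Euler's identity,
\[
|F(x)-F(x_I)|^2\leq\|G\|\sum_{i\notin I}|x_i|^2=o(r).
\]
Since $d|F(x)|^2\leq H\leq2r$, it follows that $d|F(x_I)|^2\leq d|F(x)|^2+o(r)$. Altogether, on $\Omega$,
\[
\det(\varepsilon+G)\,e^{-nH}\leq e^{(a\sqrt\varepsilon+o(1))m}\,\det G_I\;e^{-nd|F(x_I)|^2}\prod_{i\notin I}e^{-n\varepsilon|x_i|^2}.
\]
Integrating over $\Omega$ on the left and over all of $V^r$ on the right, we obtain
\[
2^{-r-1}\leq e^{(a\sqrt\varepsilon+o(1))m}\,\varepsilon^{-n(r-k)}\,p_k .
\]
Hence $-\log p_k\leq2a\sqrt\varepsilon\,kn$ for large $n$.

Now set $c:=c_0/200$, which does not depend on $\varepsilon$. For large $n$ we have $k\geq(1-n^{-c})N/n$. For every $l\leq k$, Lemma \ref{lem:p} gives $p_k\leq p_l^{\lfloor k/l\rfloor}$. Since $\lfloor k/l\rfloor\geq k/(2l)$, we conclude that
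\[
0\leq-\log p_l\leq4a\sqrt\varepsilon\cdot l\,n .
\]
As $\varepsilon$ is arbitrary, $-\log p_l=o(l\,n)$ uniformly for $l\leq(1-n^{-c})N/n$. By Lemma \ref{lem:p}, this is the lower bound. The last assertion of the theorem follows because $\log l!=O(l\log n)$.
\end{proof}

The passage from the degree to the probability is classical; compare \cite{Gray,BC}. We prove the version that we need in Appendix \ref{app:tube}.

\begin{lemma}\label{lem:tube}
Let $Y\subset\C^N$ be an irreducible algebraic cone of dimension $m$, with $0<m<N$, and let $T$ be a standard Gaussian vector. For $0<\delta<1$,
\[
\Prob\{\dist(T,Y)\leq\delta|T|\}\leq\deg Y\,\binom{N-1}{m-1}\,\delta^{2(N-m)},
\]
and the ratio of the two sides tends to $1$ as $\delta\to0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Apply Lemma \ref{lem:tube} to $Y=\Sec_r$. This gives $\kappa_r=\binom{N-1}{rn-1}\deg\sigma_r$. Theorem \ref{thm:A} and Stirling's formula complete the proof.
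\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:chaos}}\label{app:chaos}

Let $Z:=d\,(L^{\otimes(d-1)}\otimes\Id)^*\,Q\,(L^{\otimes(d-1)}\otimes\Id)$, so that $\|Z\|\leq C$. The matrix $M_Q(Lg)$ is obtained by contracting $d-1$ input indices of $Z$ with $g$ and $d-1$ output indices with $\bar g$.

Expand this polynomial in Wick products. The number of terms depends only on $d$. In each term, some copies of $g$ are paired with copies of $\bar g$. A pairing identifies an input index with an output index, sums over it, and divides by $n$. Up to permuting the tensor factors, this is a normalized partial trace, so it does not increase $\|\cdot\|_2$.

Consider a term with $j$ unpaired copies of $\bar g$. Its coefficient is an operator $Z'$ on $V^{\otimes(j+1)}$ with
\[
\|Z'\|_{\HS}^2\leq n^{j+1}\|Z\|_2^2 .
\]
A Wick product of total degree $p$ with coefficient $Z'$ has second moment at most $p!\,n^{-p}\|Z'\|_{\HS}^2$.

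For (1) we have $p=2j$, and the terms with $j=0$ sum to the mean. Each term with $j\geq1$ has expected squared Hilbert--Schmidt norm at most $Cn^{1-j}\leq C$. Dividing by $n$ gives the claim.

For (2), replace $Z$ by $Z(\Id^{\otimes(d-1)}\otimes Y)$, whose norm $\|\cdot\|_2$ is at most $C\|Y\|_2$, and contract the last input index with $g$ as well. Now $p=2j+1$, and the terms with $j=0$ sum to a linear function $Y'g$. Each term with $j\geq1$ has second moment at most $Cn^{-j}\|Y\|_2^2$. \qed

\section{Proof of Lemma \ref{lem:tube}}\label{app:tube}

Let $y\in Y$ be a nearest point to $T$, and put $\eta:=T-y$. The tangent cone of $Y$ at $y$ is a complex cone of dimension $m$, and $\operatorname{Re}\ip\eta v\leq0$ for every $v$ in it. So $\eta$ is orthogonal to its span, which has dimension at least $m$. The pairs $(y,\eta)$ with $y$ singular thus form a semialgebraic set of real dimension at most $2N-2$. Hence $y$ is almost surely a smooth point.

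On the normal bundle of the smooth locus, the map $(y,\eta)\mapsto y+\eta$ has Jacobian $|\det(1-L_\eta)|$, where $L_\eta$ is the Weingarten operator. For a complex submanifold, the eigenvalues of $L_\eta$ come in opposite pairs. At a nearest point $1-L_\eta\succeq0$, so the Jacobian is at most $1$ there. Moreover $y\perp\eta$, because $Y$ is a cone. The probability is therefore at most
\[
\pi^{-N}\int_Y\int_{N_yY}\mathbf 1_{\{|\eta|^2\leq\delta^2(|y|^2+|\eta|^2)\}}\,e^{-|y|^2-|\eta|^2}\,d\eta\,dy .
\]
The integrand depends on $y$ only through $|y|$. So the integral is $\deg Y$ times its value for a linear space of dimension $m$. That value is
\[
(N-m)\binom{N-1}{m-1}\int_0^{\delta^2}t^{N-m-1}(1-t)^{m-1}\,dt .
\]
It is at most $\binom{N-1}{m-1}\delta^{2(N-m)}$, and it is asymptotic to this bound as $\delta\to0$.

For the converse, restrict $y$ to the cone over a compact subset of the smooth locus of the projectivization of $Y$. For small $\delta$ the map $(y,\eta)\mapsto y+\eta$ is injective on the corresponding part of the domain of integration, and its Jacobian tends uniformly to $1$. Let $\delta\to0$, and then exhaust the smooth locus by compact sets. \qed

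\end{document}
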